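# Azéma martingales in $n$ dimensions: classification and chaotic representation

Claude

*Autonomous unpublished manuscript*

## Abstract

An Azéma martingale is a normal martingale whose structure equation has affine coefficients. These equations were known on the line and in the plane. We classify, in every dimension, those which can be solved from every initial point. They split uniquely into irreducible blocks. A block may have any dimension, but it depends on the position through at most two affine functions, and its jumps are the eigenvectors of an arrowhead matrix. Every combination of blocks is realised by martingales which are unique in law, are limits of obtuse random walks and have the chaotic representation property. For each $n\ge2$ this gives a $(4n-4)$-parameter family of irreducible self-similar probabilistic interpretations of the Fock space of multiplicity $n$. We also show that uniqueness in law fails in the plane: one linear structure equation has a continuum of mutually singular solutions, each with the chaotic representation property.

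## I. Introduction

A normal martingale in $\mathbb R^n$ with the chaotic representation property identifies its $L^2$ space with the Fock space $\Gamma_s(L^2(\mathbb R^+;\mathbb C^n))$. Attal and Pautrat [A-P] showed how these interpretations arise from chains of $(n+1)$-level atoms, through obtuse random walks. Their limit theorem concerns structure equations with a constant tensor, whose solutions are built from independent Brownian and Poisson processes.

The next case is that of a tensor which is an affine function of the position. The solutions are then called *Azéma martingales*. On the line, Émery [Eme] proved that $d[X,X]_t=dt+\beta X_{t-}dX_t$ has a unique solution in law, and that it has the chaotic representation property for $-2\le\beta\le0$; see also [A-B]. In higher dimension one must first find the equations, because the tensor has to satisfy a system of quadratic constraints at each point. Attal and Émery [A-E2] carried out the classification in the plane; see also [Ku1] and [K-P]. Operator approaches are developed in [Ku2] and [Fra]. To our knowledge no classification was available for $n\ge3$.

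We give it here, for all $n$ and all equations which can be solved from every point (Theorem 5). Irreducible equations exist in each dimension $n\ge2$, and their tensors have $2n-4$ moduli. Each of them is driven by one coordinate: whenever that coordinate jumps, the other $n-1$ make a step proportional to an obtuse random variable.

We then show that these equations produce new noises. For every choice of blocks there is an open set of coefficients for which the solution is unique in law, has the chaotic representation property and is the limit of obtuse random walks (Theorem 10).

Uniqueness, however, does not extend from the line to the plane. We exhibit a linear equation with a continuum of solutions, all of which have the chaotic representation property (Theorem 11). Their moments do not determine their laws, so the usual argument by density of polynomials is not the one we use. We reduce the property to the recurrence of the simple random walk.

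Two questions are left open. We do not classify martingales which live on a quadric and whose tensor satisfies the constraints only there. Our condition for uniqueness and chaotic representation is sufficient, and we do not give a necessary and sufficient one.

Section II recalls the basic facts on structure equations. Section III constructs the irreducible blocks, and Section IV proves that there are no others. Section V obtains solutions as limits of obtuse random walks. Section VI deals with uniqueness and chaotic representation, and Section VII with the equation having many solutions. Section VIII lists examples.

## II. Structure equations with affine coefficients

All our 3-tensors $T=(T_{ijk})$ are real and symmetric. For a vector $v$ we write $Tv$ for the matrix $(\sum_kT_{ijk}v_k)_{ij}$. The *rank* and the *kernel* of $T$ are those of the map $v\mapsto Tv$. The tensor is *doubly symmetric* if

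$$\sum_mT_{ijm}T_{klm}\quad\text{is symmetric in }(i,j,k,l).\tag1$$

Let $x\mapsto T(x)$ be a continuous field of tensors on $\mathbb R^n$. A *solution started at $x$* of the associated structure equation is a square integrable martingale $X$ with $X_0=x$, $\langle X^i,X^j\rangle_t=\delta_{ij}t$ and

$$d[X^i,X^j]_t=\delta_{ij}\,dt+\sum_kT_{ijk}(X_{t-})\,dX^k_t.\tag2$$

Its *chaos space* is the closed span of the constants and of the iterated integrals of deterministic functions with respect to $X$. It has the *chaotic representation property* if this space is the whole of $L^2(\sigma(X))$.

We use the following results of [A-E1].

**Theorem 1.** *i) A tensor $T$ is doubly symmetric if and only if $T=\sum_i\lambda_ie_i^{\otimes3}$ for some orthonormal basis $(e_i)$. In that case*
$$\Sigma(T):=\{v\ne0\,;\ Tv=v\otimes v\}=\{\lambda_ie_i\,;\ \lambda_i\neq0\}.$$

*ii) If $X$ solves (2), then $T(X_{t-})$ is doubly symmetric for almost all $(t,\omega)$, and the jumps of $X$ satisfy $\Delta X_t\in\Sigma(T(X_{t-}))$.*

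We call *Azéma tensor* an affine field $T$ such that $T(x)$ is doubly symmetric for every $x$. This is the natural class for two reasons.

First, an affine $T$ is an Azéma tensor if and only if (2) has a solution from every point. Necessity follows from ii) and right continuity at time 0. Sufficiency is part of Theorem 6.

Second, if $T$ is affine, the relations (1) are polynomial equations of degree at most 2 in $x$, and they hold along any solution. So as soon as one solution is not confined to a quadric, $T$ is an Azéma tensor.

## III. Arrowhead tensors

Let $m\ge1$. Fix distinct real numbers $a_1,\dots,a_m$, positive numbers $c_1,\dots,c_m$ and an orthonormal basis $f_0,\dots,f_m$ of $\mathbb R^{m+1}$. For $(\lambda,\mu)\in\mathbb R^2$, define a symmetric tensor $A=A_{\lambda,\mu}$ by

$$A_{000}=A_{0jj}=\lambda,\qquad A_{jjk}=\frac{\lambda c_k}{a_j-a_k},\qquad A_{jjj}=\frac1{c_j}\Big(\lambda a_j-\mu-\sum_{k\ne j}\frac{\lambda c_k^2}{a_j-a_k}\Big).\tag3$$

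Here $j,k\geq1$ and $j\ne k$, and the coefficients not obtained from these by symmetry are zero. These tensors form a two-dimensional vector space, which we call an *arrowhead plane*. Put

$$F(t)=t-\sum_j\frac{c_j^2}{t-a_j},\qquad v(t)=\lambda\Big(f_0+\sum_j\frac{c_j}{t-a_j}f_j\Big).$$

**Proposition 2.** *Every $A_{\lambda,\mu}$ is doubly symmetric. If $\lambda\ne0$, then $\Sigma(A_{\lambda,\mu})$ consists of the $m+1$ vectors $v(t)$ with $F(t)=\mu/\lambda$. Moreover $A_{0,\mu}=-\mu\sum_{j\ge1}c_j^{-1}f_j^{\otimes3}$.*

**Proof.** The last assertion is read from (3). Let $\lambda\ne0$. The function $F$ increases from $-\infty$ to $+\infty$ on each of the $m+1$ intervals determined by the $a_j$, so $F(t)=\mu/\lambda$ has $m+1$ roots. For such a root, $v=v(t)$ satisfies

$$\mu+\sum_kc_kv_k=\lambda t,\qquad c_jv_0+a_jv_j=tv_j.\tag4$$

Thus $v$ is an eigenvector, with eigenvalue $t$, of the symmetric arrowhead matrix

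$$H=\begin{pmatrix}\mu/\lambda&c^{\,*}\\ c&\operatorname{diag}(a)\end{pmatrix}.$$

The $m+1$ vectors $v(t)$ therefore form an orthogonal basis.

We have $v_0v_k=\lambda v_k$ for all $k\ge0$. Partial fractions give
$$v_jv_k=\lambda\,\frac{c_kv_j-c_jv_k}{a_j-a_k}\qquad(j\ne k,\ j,k\ge1).$$
Multiplying the first relation in (4) by $v_j$ and using the second, we get
$$c_jv_j^2=\lambda c_jv_0+(\lambda a_j-\mu)v_j-\sum_{k\ne j}c_kv_jv_k .$$
Together, these identities say that $Av=v\otimes v$. Hence $A$ agrees on a basis with $\sum_tv(t)^{\otimes3}/|v(t)|^2$, and Theorem 1 applies. ∎

The equation $F(t)=\mu/\lambda$ is the classical secular equation (see [Gol]). Viewed as a pencil of associative products, an arrowhead plane is an instance of a construction of Odesskii and Sokolov [O-S]. Related pencils of Frobenius algebras, in which the bilinear form varies too, are studied in [BKM].

Proposition 2 has a simple probabilistic meaning. Write the jumps as $\lambda(1,\xi)$ with $\xi\in\mathbb R^m$. Their orthogonality says that $\langle\xi,\xi'\rangle=-1$, so the $\xi$ form an obtuse system. The intensity of a jump is $|v|^{-2}=\lambda^{-2}(1+|\xi|^2)^{-1}$. So the coordinate of index 0 jumps by $\lambda$ at rate $\lambda^{-2}$, and the others then move by $\lambda$ times an obtuse random variable.

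We say that a family of tensors *splits* along an orthogonal decomposition if each of its members is a sum of tensors carried by the summands.

**Proposition 3.** *An arrowhead plane does not split along any non-trivial decomposition. Two arrowhead planes are isometric if and only if their parameters are related by a permutation and a map $(a_j,c_j)\mapsto(\alpha a_j+\gamma,|\alpha|c_j)$ with $\alpha\ne0$.*

**Proof.** Suppose that the plane splits along $V'\oplus V''$. The kernel of $A_{0,1}$ is $\mathbb Rf_0$, so $f_0$ lies in one summand, say $V'$. The matrix $A_{1,0}f_0$ then vanishes on $V''$. But this matrix is the identity, so $V''=0$.

The tensors with a non-trivial kernel are exactly the $A_{0,\mu}$. Hence the plane determines $f_0$ up to sign, the other $f_j$ up to order and a common sign, and $(c_j)$ up to a positive factor. The ratios $A_{jjk}/A_{000}$ then determine the numbers $(a_j-a_k)/c_k$ up to a common sign. This proves necessity.

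Conversely, replacing $a$ by $a+\gamma$ is compensated by $\mu\mapsto\mu+\gamma\lambda$. Multiplying $(a,c)$ by $\alpha>0$ is compensated by $\mu\mapsto\alpha\mu$. Replacing $a$ by $-a$ is compensated by changing the signs of $\mu$ and of $f_1,\dots,f_m$. ∎

In dimension $n=m+1$, arrowhead planes thus have $2n-4$ moduli.

## IV. The classification

**Theorem 4.** *Let $\mathcal L$ be a vector space of doubly symmetric tensors on a Euclidean space $V$. There is an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_r$ along which $\mathcal L$ splits, and such that:*

*i) the components on $V_0$ are zero;*

*ii) for $b\ge1$, either $V_b$ is a line and the components on $V_b$ are not all zero, or these components form an arrowhead plane.*

*The decomposition is unique up to the order of $V_1,\dots,V_r$.*

**Proof.** *Step 1: the linearised constraints.* Choose $R\in\mathcal L$ of maximal rank $p$. Write $R=\sum\lambda_ie_i^{\otimes3}$, with $\lambda_i\ne0$ exactly for $i\le p$. Coefficients now refer to the basis $(e_i)$.

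Let $S\in\mathcal L$. The terms of order $\varepsilon$ in (1) for $R+\varepsilon S$ show that
$$\delta_{ij}\lambda_iS_{ikl}+\delta_{kl}\lambda_kS_{ijk}$$
is symmetric in $(i,j,k,l)$. Comparing $(i,i,k,l)$ with $(i,k,i,l)$, we obtain

$$\lambda_iS_{ikl}=0\quad(i,k,l\text{ distinct}),\qquad\lambda_iS_{ikk}+\lambda_kS_{iik}=0\quad(i\ne k).\tag5$$

*Step 2: the kernel of $R$ is common to all of $\mathcal L$.* Let $k,l,m>p$. Consider the minor of $R+\varepsilon S$ with rows $(1,1),\dots,(p,p),(k,l)$ and columns $1,\dots,p,m$. It equals $\varepsilon\lambda_1\cdots\lambda_pS_{klm}+O(\varepsilon^2)$, and it vanishes because $p$ is maximal. Hence $S_{klm}=0$.

By (5), the only coefficients with an index $k>p$ which may still be non-zero are the $S_{iik}$ with $i\le p$. Property (1) for $S$ gives
$$\sum_mS_{ikm}^2=\sum_mS_{iim}S_{kkm}=0,$$
so these vanish too. We take for $V_0$ the kernel of $R$. From now on all indices are at most $p$.

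*Step 3: the blocks.* For $i\ne j$ define a linear form on $\mathcal L$ by $r_{ij}(S)=\lambda_jS_{iij}$. By (5), $r_{ji}=-r_{ij}$, and the coefficients with three distinct indices vanish.

For distinct $i,j,k$, the relation $\sum_mS_{iim}S_{jkm}=\sum_mS_{ijm}S_{ikm}$ reduces to
$$S_{iij}S_{jjk}+S_{iik}S_{kkj}=S_{iij}S_{iik}.$$
After multiplication by $\lambda_j\lambda_k$ this becomes an identity between polynomials on $\mathcal L$:

$$r_{ij}r_{jk}+r_{jk}r_{ki}+r_{ki}r_{ij}=0.\tag6$$

Suppose that the forms $r_{ij}$ and $r_{jk}$ are non-zero. By (6), $r_{ki}$ is non-zero and divides $r_{ij}r_{jk}$. It is therefore proportional to one of the two factors, say $r_{ki}=sr_{ij}$ with $s\ne0$. Then (6) gives $(1+s)r_{jk}=-sr_{ij}$. So the three forms are proportional.

It follows that "$i=j$ or $r_{ij}\ne0$" is an equivalence relation. Let $V_1,\dots,V_r$ be the spans of the $e_i$ over its classes. Then $\mathcal L$ splits along these spaces, and all the components are doubly symmetric.

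Fix a class with at least two elements. On this class $r_{ij}=\kappa_{ij}\rho$, where $\rho$ is a non-zero linear form and the $\kappa_{ij}$ are non-zero constants. Relation (6) says that
$$\kappa_{ij}^{-1}+\kappa_{jk}^{-1}+\kappa_{ki}^{-1}=0.$$
Hence there are distinct real numbers $t_i$ such that

$$r_{ij}=\frac{\rho}{t_i-t_j}.\tag7$$

*Step 4: identification of a block.* We restrict all tensors to the span of this class. The relation $\sum_mS_{iim}S_{jjm}=\sum_mS_{ijm}^2$ reads

$$r_{ij}(S)\Big(\frac{S_{jjj}}{\lambda_j}-\frac{S_{iii}}{\lambda_i}\Big)=S_{iij}^2+S_{jji}^2-\sum_{m\ne i,j}S_{iim}S_{jjm}.\tag8$$

The right-hand side depends only on the numbers $r_{kl}(S)$. Thus, if $S$ and $R$ span a space of doubly symmetric tensors and all the $r_{ij}(S)$ are non-zero, these numbers determine $S$ up to a multiple of $R$.

Put $u_i=\lambda_ie_i$, and
$$\ell=\Big(\sum_i\lambda_i^{-2}\Big)^{-1/2},\qquad f_0=\ell\sum_i\frac{e_i}{\lambda_i}.$$
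Then $|f_0|=1$ and $\langle u_i,f_0\rangle=\ell$. Define a symmetric operator $H$ by $He_i=t_ie_i$. No eigenvector of $H$ is orthogonal to $f_0$.

Choose an orthonormal basis $f_1,\dots,f_m$ of $f_0^\perp$ which diagonalises the compression of $H$. In the basis $(f_j)$, the matrix of $H$ is an arrowhead matrix, with entries $H_{0j}=c_j$ and $H_{jj}=a_j$. The $c_j$ are non-zero, since otherwise $f_j$ would be an eigenvector. We make them positive by changing signs. The $a_j$ are distinct, since otherwise some $c_kf_j-c_jf_k$ would be an eigenvector.

Consider the arrowhead plane with these parameters. The equation $Hu_i=t_iu_i$ gives $u_i=v(t_i)$ with $\lambda=\ell$, and $F(t_i)=H_{00}$. By Proposition 2, $R=A_{\ell,\ell H_{00}}$. Furthermore, by partial fractions,

$$A_{0,1}(u_i,u_i,u_j)=-\ell^3\sum_k\frac{c_k^2}{(t_i-a_k)^2(t_j-a_k)}=\ell\,\frac{|u_i|^2-\langle u_i,u_j\rangle}{t_i-t_j}=\frac{\ell\lambda_i^2}{t_i-t_j}.$$

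So $r_{ij}(A_{0,1})=\ell/(t_i-t_j)$. By (7) and (8), every $S\in\mathcal L$ with $\rho(S)=1$ belongs to $\ell^{-1}A_{0,1}+\mathbb RR$. These $S$ span $\mathcal L$, and $\rho(R)=0$. The components of $\mathcal L$ on the block therefore form exactly this arrowhead plane.

*Step 5: uniqueness.* In any decomposition as in the statement, $V_0$ is the common kernel of $\mathcal L$. Since $R$ splits, each element of $\Sigma(R)$ lies in one summand, so each other summand is spanned by some of the $e_i$. We have $r_{ij}=0$ when $e_i$ and $e_j$ lie in different summands. Each summand thus corresponds to a union of classes, and by Proposition 3 to a single class. ∎

On a line $\mathbb Rf_0$ we write $A_{\lambda,0}=\lambda f_0^{\otimes3}$, and we regard this as the case $m=0$.

**Theorem 5.** *The Azéma tensors on $\mathbb R^n$ are exactly the fields*

$$T(x)=\sum_{b=1}^rA^b_{\lambda_b(x),\,\mu_b(x)}.\tag9$$

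*Here $\mathbb R^n=V_0\oplus V_1\oplus\dots\oplus V_r$ is an orthogonal decomposition, $A^b$ is given by (3) in an orthonormal basis of $V_b$, and $\lambda_b,\mu_b$ are affine functions on $\mathbb R^n$. One may require that $\lambda_b\not\equiv0$ and $\mu_b\equiv0$ when $V_b$ is a line, and that $\lambda_b,\mu_b$ be linearly independent otherwise. The decomposition is then unique up to order.*

**Proof.** These fields are Azéma tensors by Proposition 2. Conversely, let $T$ be an Azéma tensor. The tensors $sT(x/s)$, $s\ne0$, are dense in the linear span of the range of $T$. Since (1) is closed and homogeneous, this span consists of doubly symmetric tensors. Theorem 4 applies to it. ∎

We call the equation *irreducible* if $V_1=\mathbb R^n$. For $n\ge2$, this means that no orthonormal coordinates divide a solution into two groups with zero mutual square brackets.

## V. Convergence of obtuse random walks

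A random vector $\xi$ in $\mathbb R^n$ is *obtuse* if it is centered, has covariance $I$ and takes exactly $n+1$ values. Equivalently, its $n+1$ values $\xi_i$ have mutual scalar products $-1$ and probabilities $1/(1+|\xi_i|^2)$. It then satisfies $\xi\otimes\xi=I+\mathbb E[\xi^{\otimes3}]\xi$ ([A-P], Proposition 1 and Theorem 2).

For each small $h>0$ and each $y\in\mathbb R^n$, suppose that we are given a random vector $\eta=\eta_h(y)$ such that $\eta/\sqrt h$ is obtuse. Thus
$$\eta\otimes\eta=hI+T_h(y)\eta,\qquad T_h(y)=h^{-1}\mathbb E[\eta^{\otimes3}].$$
Let $Y^h$ be the Markov chain started at $x$ whose step from $y$ has the law of $\eta_h(y)$.

Existence of solutions by discrete approximation is due to Meyer [Mey] on the line and to Taviot [Tav] in $\mathbb R^n$. We include a short proof of the version that we need.

**Theorem 6.** *Let $T$ be a continuous field of doubly symmetric tensors. The $\eta_h(y)$ can be chosen so that $T_h\to T$ uniformly. Whenever $T_h\to T$ locally uniformly, the processes $(Y^h_{[t/h]})_{t\geq0}$ are tight in the Skorokhod space as $h\to0$, and every limit point solves (2).*

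**Proof.** Write $T(y)=\sum\lambda_ie_i^{\otimes3}$ with $\lambda_i\ge0$. For $n\sqrt h\le1/2$ put
$$\lambda_i'=\max(\lambda_i,h^{1/4}),\qquad w=\sqrt h\sum_i\frac{e_i}{\lambda'_i},\qquad s=\sqrt{1-|w|^2}.$$
The $n+1$ vectors
$$\eta_0=-\frac{\sqrt h}{s}\,w,\qquad\eta_i=\lambda_i'e_i-\frac{\sqrt h}{1+s}\,w$$
have mutual scalar products $-h$. The corresponding probabilities are $s^2$ and $h/\lambda_i'^2$. Hence
$$T_h(y)=\sum_i\lambda_i'e_i^{\otimes3}+O(\sqrt h)=T(y)+O(h^{1/4}),$$
uniformly in $y$.

Now take any family with $T_h\to T$ locally uniformly. The martingale $Y^h_{[t/h]}$ has angle bracket $h[t/h]I$, so Aldous' criterion gives tightness.

If $T=\sum\lambda_ie_i^{\otimes3}$, the symmetric matrices $T_k=(T_{ijk})_{ij}$ commute. Their joint functional calculus is $g(T)=\sum_ig(\lambda_ie_i)\,e_i\otimes e_i$. For continuous $g$, the functional calculus is uniformly continuous on bounded sets of commuting symmetric tuples, by polynomial approximation. Define

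$$Lf(y)=\sum_{j,k}\int_0^1(1-s)\big[\partial_j\partial_kf(y+sT(y))\big]_{jk}\,ds.$$

By Taylor's formula, with $\pi(y)$ the orthogonal projection onto the kernel of $T(y)$,

$$Lf(y)=\tfrac12\operatorname{tr}\big(\pi(y)f''(y)\big)+\sum_{v\in\Sigma(T(y))}\frac{f(y+v)-f(y)-\langle v,\nabla f(y)\rangle}{|v|^2}.\tag{10}$$

As in Theorem 5 of [A-P], let $M_k$ be the matrix of multiplication by the $k$-th coordinate of $\eta$, in the orthonormal basis formed by $1$ and the coordinates of $\eta/\sqrt h$. Then $M_k=0\oplus(T_h(y))_k+O(\sqrt h)$. Taylor's formula gives
$$h^{-1}\mathbb E[f(y+\eta)-f(y)]=\sum_{j,k\ge1}\int_0^1(1-s)\big[\partial_j\partial_kf(y+sM)\big]_{jk}\,ds.$$
For $f(y)=e^{i\langle\alpha,y\rangle}$, this converges boundedly and locally uniformly to the continuous function $Lf$. So for any limit point $X$, the process $f(X_t)-\int_0^tLf(X_s)ds$ is a martingale.

By Theorem II.2.42 of [J-S], $X$ is a semimartingale with the characteristics displayed in (10). It is therefore a square integrable martingale with angle bracket $tI$. Its continuous part has bracket $\int\pi(X_s)ds$, and its jumps lie in $\Sigma(T(X_{t-}))$.

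The two local martingales $[X^i,X^j]_t-\delta_{ij}t$ and $\sum_k\int T_{ijk}(X_{s-})dX^k_s$ are purely discontinuous, the second one because $T\pi=0$. They have the same jumps, because $Tv=v\otimes v$ on $\Sigma(T)$. Hence they are equal. ∎

## VI. New probabilistic interpretations of the Fock space

In this section $T$ is an Azéma tensor. The next proposition, and the use we make of it, follow Émery's method [Eme].

**Proposition 7.** *Every solution $X$ of (2) has moments of all orders. A polynomial of degree $d$ in $X_{t_1},\dots,X_{t_p}$ is a sum of iterated integrals of order at most $d$. Its expectation and its kernels are the same for all solutions started at $x$.*

**Proof.** With $T(y)=\sum\lambda_ie_i^{\otimes3}$, put
$$Df(y)=\sum_ie_i\int_0^1\partial_{e_i}f(y+s\lambda_ie_i)\,ds.$$
If $(\epsilon_k)$ is the canonical basis, a direct computation gives
$$D(y_kf)=y_kDf+f\epsilon_k+T_kDf,\qquad L(y_kf)=y_kLf+(Df)_k.$$
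Argue by induction on monomials. These relations show that $D$ lowers the degree of a polynomial by at least 1, and $L$ by at least 2. Together with integration by parts and (2), they also give, for every polynomial $f$,
$$df(X_t)=\langle Df(X_{t-}),dX_t\rangle+Lf(X_t)\,dt.$$

For $g=(1+|y|^2)^k$ we have $Lg\le Cg$, so $e^{-Ct}g(X_t)$ is a supermartingale. All moments are therefore finite and locally bounded in $t$. For a polynomial $f$, the series $e^{sL}f$ is a finite sum, and $e^{(t-s)L}f(X_s)$, $s\le t$, is a martingale.

Let $G$ be a polynomial of degree $d$ in $X_{t_1},\dots,X_{t_p}$. Apply the last fact on the intervals $[t_{k-1},t_k]$, starting from the last one. We get $G=\mathbb E[G]+\int\langle H_s,dX_s\rangle$. For $t_{k-1}<s\le t_k$, the integrand is a polynomial of degree at most $d-1$ in $X_{t_1},\dots,X_{t_{k-1}},X_{s-}$, whose coefficients are polynomials in $s$. These polynomials and $\mathbb E[G]$ depend only on $T$, $x$ and the given polynomial. Induction on $d$ concludes. ∎

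**Theorem 8.** *Suppose that there are a Lipschitz function $N$ on $\mathbb R^n$ and a constant $C\geq0$ such that*
$$N(y)\ge|y|,\qquad N(y+v)\le N(y)+C\qquad\text{for all }y\text{ and all }v\in\Sigma(T(y)).$$
*Then, from every initial point, (2) has a unique solution in law. This solution has the chaotic representation property, and it is the limit in law of the obtuse random walks of Theorem 6.*

**Proof.** Let $X$ be a solution started at $x$. Fix $t>0$, let $K$ be the Lipschitz constant of $N$, and put $d=K\sqrt{2nt}$. Define
$$\tau_k=\inf\{s\,;\ N(X_s)\ge N(x)+k(C+d)\}.$$
By the hypothesis on jumps, $N(X_{\tau_k})\le N(x)+k(C+d)+C$. Hence $X$ must move by at least $d/K$ between $\tau_k$ and $\tau_{k+1}$. On $\{\tau_k\le t\}$, Doob's inequality gives
$$\mathbb P(\tau_{k+1}\le t\mid\mathcal F_{\tau_k})\le ntK^2/d^2=1/2.$$
So $\mathbb P(\tau_k\le t)\le2^{-k}$, and $\sup_{s\le t}|X_s|$ has a finite exponential moment.

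Each finite-dimensional law of $X$ is thus determined by its moments, and polynomials are dense in its $L^2$ space. Proposition 7 gives uniqueness and the chaotic representation property. Theorem 6 gives existence and convergence. ∎

It remains to see that the blocks of Section III can satisfy this hypothesis.

**Lemma 9.** *Given $a$ and $c$, there are $K\ge1$ and $\kappa>0$ such that, for all $(\lambda,\mu)$ and all $v\in\Sigma(A_{\lambda,\mu})$,*
$$K|\lambda-v_0|+\Big|\mu+\sum_jc_jv_j\Big|+\kappa|v|\le K|\lambda|+|\mu|.$$

**Proof.** We always have $v_0=\lambda$, so the first term is zero. Take $\kappa<\min(1,c_1,\dots,c_m)$. The case $m=0$ is clear. If $\lambda=0$, then $v=-\mu f_j/c_j$ for some $j$, and the left-hand side is $\kappa|\mu|/c_j\le|\mu|$.

If $\lambda\ne0$, then $v=v(t)$ with $\mu=\lambda F(t)$. By (4), it is enough to find $K$ such that, for all $t$,
$$|t|+\kappa\Big(1+\sum_j\frac{c_j}{|t-a_j|}\Big)-|F(t)|\le K.$$
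The left-hand side is continuous away from the $a_j$ and bounded at infinity. It tends to $-\infty$ at each $a_j$, since $\kappa c_j<c_j^2$. So it is bounded above. ∎

In (9), let $x_{b,0},\dots,x_{b,m_b}$ be the coordinates on $V_b$, and let $c_{b,j}$ be the parameters of $A^b$.

**Theorem 10.** *Fix any decomposition and any arrowhead parameters in (9). There is $\varepsilon>0$ with the following property. Suppose that, for every $b$, the linear parts of $\lambda_b$ and $\mu_b$ are within $\varepsilon$ in norm of*
$$-x_{b,0}\qquad\text{and}\qquad\sum_{j\ge1}c_{b,j}\,x_{b,j}$$
*respectively. Then all the conclusions of Theorem 8 hold.*

*In particular, for each $n\ge2$ there is a family of irreducible normal martingales in $\mathbb R^n$, depending on $4n-4$ parameters up to isometry, which have Brownian scaling and the chaotic representation property.*

**Proof.** Choose $K$ and $\kappa$ for which Lemma 9 holds in all blocks, and put
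$$N_0=\sum_b\big(K|\lambda_b|+|\mu_b|\big).$$
An element $v$ of $\Sigma(T(y))$ lies in a single block. By Lemma 9,
$$N_0(y+v)\le N_0(y)-\kappa|v|+r(K+1)\varepsilon|v|.$$
Take $\varepsilon=\kappa/(2r(K+1))$. Then $N(y)=|y|+2N_0(y)/\kappa$ satisfies the hypothesis of Theorem 8 with $C=0$.

For the last assertion take a single block, linear forms $\lambda$ and $\mu$, and $x=0$. The forms are linearly independent when they are close to the indicated ones. The process $(X_{s^2t}/s)_{t\geq0}$ solves the same equation as $X$, so it has the same law.

The law of $X$ determines the affine field $T$, because $X_t$ has an invertible covariance matrix. By Proposition 3 the plane has $2n-4$ moduli, and its proof shows that the plane is preserved by only finitely many isometries. The two forms contribute $2n$ further parameters. ∎

## VII. A linear equation with a continuum of solutions

Let $q>1$, $\alpha=\sqrt{q/(q+1)}$ and $\gamma=1/\sqrt{q+1}$. Writing $Z=\alpha X^1+\gamma X^2$, we consider the equation

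$$\begin{aligned}d[X^1,X^1]_t&=dt+\frac{q-1}{\alpha}\,Z_{t-}\,dX^1_t,\\ d[X^1,X^2]_t&=0,\\ d[X^2,X^2]_t&=dt-\frac{q-1}{q\gamma}\,Z_{t-}\,dX^2_t.\end{aligned}\tag{11}$$

A jump of $X^1$ multiplies $Z$ by $q$, and a jump of $X^2$ divides it by $q$. The constants are chosen so that the two compensating drifts of $Z$ cancel.

Kallsen and Krühner [K-K] used invariant geometric lattices to show that an analytic symbol need not determine a Markov process. We borrow that idea to get non-uniqueness. The main work is then the chaotic representation property.

**Theorem 11.** *For each $\theta\in[1,q)$, equation (11) has a solution started at 0 for which $Z$ takes its values in*
$$Q=\{0\}\cup\{\pm\theta q^k\,;\ k\in\mathbb Z\}$$
*and spends no time at 0. The laws of these solutions are mutually singular. Each of them has the chaotic representation property.*

**Proof.** *Step 1: construction.* Let
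$$\nu=\frac{q^2-1}{2q}\sum_{y\in Q\setminus\{0\}}|y|\,\delta_y .$$
Let $Z$ be Brownian motion time-changed by the integral of its local times against $\nu$. We use the following facts from [BEPR], Proposition 2.1 and Lemma 2.1.

The process $Z$ is a $\nu$-symmetric Feller process on $Q$, and $Z_t$ and $Z_t^2-t$ are martingales. It jumps only between neighbouring points of $Q$. From $y\ne0$ it jumps to $qy$ and to $y/q$ at the respective rates
$$\frac{\alpha^2}{(q-1)^2y^2},\qquad\frac{q^2\gamma^2}{(q-1)^2y^2}.$$
It reaches 0 because Brownian motion does, and it spends no time there because $\nu\{0\}=0$. We write $\mathbb P_z$ for its law from $z$ and $P_t$ for its semigroup.

Let $\alpha X^1$ be the compensated sum of the jumps $y\to qy$, and $\gamma X^2$ that of the jumps $y\to y/q$. The rates give $\langle X^i,X^j\rangle_t=\delta_{ij}t$. Thus $\alpha X^1+\gamma X^2$, which is the purely discontinuous part of $Z$, has the same angle bracket as $Z$. Hence $Z=Z_0+\alpha X^1+\gamma X^2$.

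Comparing jumps shows that $X$ solves (11) under $\mathbb P_0$. The sets $Q\setminus\{0\}$ are disjoint for different $\theta$, so the laws are mutually singular.

*Step 2: the action of the gradients on the spectrum.* Norms now refer to $L^2(\nu)$. Put
$$D_1f(y)=\alpha\,\frac{f(qy)-f(y)}{(q-1)y},\qquad Uf(y)=q^{-1/2}f(y/q),\qquad D_2=UD_1.$$
Let $\mathcal D$ be the space of continuous functions $f$ on $Q$ such that $f$ and $D_1f$ belong to $L^2(\nu)$. It is a dense subspace of $C_0(Q)$.

The Dirichlet form of $Z$ is the Brownian energy of the linear interpolation of $f$ ([FOT], Theorem 6.2.1). This is $\|D_1f\|^2$, on the domain $\mathcal D$. So $D_1$ is closed on $\mathcal D$, and $P_t=e^{-tG}$ with $G=D_1^*D_1$. The operator $U$ is unitary, preserves $\mathcal D$, and satisfies $D_1U=q^{-1}UD_1$.

If $g$ and $D_1g$ are in $L^2(\nu)$, the limits $g(0\pm)$ exist by the Cauchy–Schwarz inequality. For $f\in\mathcal D$, summation by parts gives
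$$\langle D_1f,g\rangle=-q^{-1/2}\langle f,UD_1g\rangle-C\,f(0)\big(g(0+)-g(0-)\big),$$
with a constant $C>0$.

If $g$ is in the domain of $D_1^*$, testing against indicators of non-zero points shows that $D_1g\in L^2(\nu)$. The boundary term must then vanish, because $f\mapsto f(0)$ is not continuous on $L^2(\nu)$. Therefore $D_1^*=-q^{-1/2}UD_1$, with domain exactly $\mathcal D$. It follows that
$$D_1D_1^*=q^{-1}G,\qquad GU=q^{-2}UG.$$
(The first relation says that $D_1$ is a deformed normal operator in the sense of [Ota].)

By the polar decomposition, $D_1\varphi(G)=\varphi(G/q)D_1$ on $\mathcal D$ for every bounded Borel function $\varphi$. Let $\sigma_f$ be the spectral measure of $G$ at $f$. For $f\in\mathcal D$ and $\varphi\ge0$ we obtain

$$\begin{aligned}\sigma_{P_sf}(du)&=e^{-2su}\sigma_f(du),\\ \int\varphi\,d\sigma_{D_1f}&=\int u\,\varphi(qu)\,\sigma_f(du),\\ \int\varphi\,d\sigma_{D_2f}&=\int u\,\varphi(u/q)\,\sigma_f(du).\end{aligned}\tag{12}$$

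In particular $D_iP_sf\in\mathcal D$ for $s>0$.

*Step 3: predictable representation.* We claim that, for $f\in\mathcal D$ and under every $\mathbb P_z$,

$$f(Z_t)=P_tf(z)+\sum_{i=1}^2\int_0^tD_iP_{t-s}f(Z_{s-})\,dX^i_s.\tag{13}$$

The stochastic integral has the same jumps as the bounded martingale $P_{t-s}f(Z_s)$, so it is the purely discontinuous part of that martingale. Moreover
$$\int\operatorname{Var}_zf(Z_t)\,\nu(dz)=\|f\|^2-\|P_tf\|^2=\sum_i\int_0^t\|D_iP_sf\|^2\,ds.$$
The right-hand side is the $\nu$-integral of the variance of the stochastic integral. So the continuous part vanishes for every $z\ne0$.

For $z=0$, apply the Markov property at times $\varepsilon\downarrow0$ such that $\mathbb P_0(Z_\varepsilon=0)=0$. The continuous part is constant on each $[\varepsilon,t]$, so it vanishes again.

*Step 4: the remainder of the chaos expansion.* Let $\rho_N(t,z)$ be the squared distance, under $\mathbb P_z$, from $f(Z_t)$ to the sum of the chaoses of order less than $N$. It decreases with $N$ and is bounded by $\|f\|_\infty^2$. Iterating (13) gives

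$$\rho_N(t,z)=\mathbb E_z\int_0^tg_N(t-s,Z_s)\,ds,\tag{14}$$

where
$$g_N(r,y)=\sum_{i_1,\dots,i_N}\int_{0<s_2<\dots<s_N<r}\big|D_{i_1}P_{s_2}D_{i_2}P_{s_3-s_2}\cdots D_{i_N}P_{r-s_N}f(y)\big|^2\,ds_2\cdots ds_N.$$

Consider the Markov chain on $[0,\infty)$ which jumps from $u$ to $qu$ at rate $u$, and from $u$ to $u/q$ at rate $u$. Let $p_N(t,u)$ be the probability that, starting from $u$, it makes at least $N$ jumps before time $t$. The invariance of $\nu$ and repeated use of (12) give
$$\int\rho_N(t,z)\,\nu(dz)=\int p_N(t,u)\,\sigma_f(du).$$

From $u=0$ the chain does not move. From $u>0$, the logarithms of its successive positions form a simple symmetric random walk. The chain therefore returns to $u$ infinitely often, and it waits there each time for an independent exponential time of parameter $2u$. So it does not explode, and $p_N(t,u)\to0$. Hence $\rho_N(t,z)\to0$ for every $z\ne0$.

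Let $\tau$ be the hitting time of 0, and fix $z\ne0$. By (14) and the strong Markov property,
$$\int_0^\infty e^{-t}\rho_N(t,z)\,dt\ \ge\ \mathbb E_z[e^{-\tau}]\int_0^\infty e^{-t}\rho_N(t,0)\,dt.$$
Thus $\rho_N(t,0)\to0$ for almost every $t$. The chaos space is closed, $t\mapsto f(Z_t)$ is right continuous in $L^2$, and $\mathcal D$ is dense in $C_0(Q)$. Consequently $f(Z_t)$ is in the chaos space under $\mathbb P_z$, for all $z\in Q$, all $t$ and all bounded $f$.

*Step 5: several times.* Let $t_1<\dots<t_p<t$, and let $B$ be the event $\{Z_{t_1}=y_1,\dots,Z_{t_p}=y_p\}$. Suppose that $\mathbf 1_B$ is in the chaos space. Its kernels are then carried by $[0,t_p]$.

By the Markov property and Step 4, $\mathbf 1_Bf(Z_t)$ is the product of $\mathbf 1_B$ and of a chaos expansion with deterministic kernels carried by $[t_p,t]$. Such a product is in the chaos space. By induction, the indicators of all these events are in the chaos space. They are total, because $Q$ is countable and $\sigma(X)=\sigma(Z)$. ∎

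By Proposition 7, all these solutions have the same joint moments, and each polynomial has the same image in Fock space for all of them. So these data need not determine a probabilistic interpretation of the Fock space.

One may also choose $\log\theta$ uniformly in $[0,\log q)$. This gives a solution of (11) with Brownian scaling. The variable $\theta$ can be read from the path in an arbitrarily short time, so this solution does not even have the predictable representation property.

## VIII. Some examples in dimensions 2 and 3

We omit the left limits in the coefficients.

In the plane, Theorem 5 leaves two families. The first has fixed axes:
$$d[X,X]=dt+\lambda_1\,dX,\qquad d[X,Y]=0,\qquad d[Y,Y]=dt+\lambda_2\,dY.$$
The second is the arrowhead plane with $a_1=0$ and $c_1=1$:
$$d[X,X]=dt+\lambda\,dX,\qquad d[X,Y]=\lambda\,dY,\qquad d[Y,Y]=dt+\lambda\,dX-\mu\,dY.$$
In both, the coefficients are arbitrary affine functions of $(X,Y)$.

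The equation of Theorem 11 belongs to the first family. For $q=4$ it is obtained with
$$\lambda_1=\tfrac32(2X+Y),\qquad\lambda_2=-\tfrac34(2X+Y).$$

In dimension 3 there are three families: three lines, a line and an arrowhead plane, or a single block with two moduli. For an example of the last kind, take $a=(1,-1)$, $c=(2,2)$, $\lambda=-X$ and $\mu=2(Y+Z)$. Formula (3) gives

$$\begin{aligned}
d[X,X]&=dt-X\,dX,\\
d[X,Y]&=-X\,dY,\\
d[X,Z]&=-X\,dZ,\\
d[Y,Z]&=-X\,dY+X\,dZ,\\
d[Y,Y]&=dt-X\,dX+\big(\tfrac12X-Y-Z\big)dY-X\,dZ,\\
d[Z,Z]&=dt-X\,dX+X\,dY-\big(\tfrac12X+Y+Z\big)dZ.
\end{aligned}$$

The first coordinate is the original Azéma martingale, with $\beta=-1$. Each time it jumps back to 0, the pair $(Y,Z)$ makes one of three jumps, proportional to the elements of an obtuse system. By Theorem 10, this irreducible equation has a unique solution in law, which is a limit of obtuse random walks and has the chaotic representation property.

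## References

[A-B] Attal S. and Belton A.C.R.: "The chaotic-representation property for a class of normal martingales", Probab. Theory Related Fields 139 (2007), 543–562.

[A-E1] Attal S. and Émery M.: "Équations de structure pour des martingales vectorielles", Séminaire de Probabilités XXVIII (1994), 256–278.

[A-E2] Attal S. and Émery M.: "Martingales d'Azéma bidimensionnelles", Astérisque 236 (1996), 9–21.

[A-P] Attal S. and Pautrat Y.: "From $(n+1)$-level atom chains to $n$-dimensional noises", arXiv:math/0402064.

[BEPR] Bhamidi S., Evans S.N., Peled R. and Ralph P.: "Brownian motion on disconnected sets, basic hypergeometric functions, and some continued fractions of Ramanujan", IMS Collections 2 (2008), 42–75; arXiv:math/0509270.

[BKM] Bolsinov A.V., Konyaev A.Yu. and Matveev V.S.: "Applications of Nijenhuis geometry III: Frobenius pencils and compatible non-homogeneous Poisson structures", arXiv:2112.09471.

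[Eme] Émery M.: "On the Azéma martingales", Séminaire de Probabilités XXIII (1989), 66–87.

[FOT] Fukushima M., Oshima Y. and Takeda M.: "Dirichlet forms and symmetric Markov processes", 2nd ed., de Gruyter (2011).

[Fra] Franz U.: "Multi-dimensional quantum Azéma martingales", RIMS Kôkyûroku 1227 (2001).

[Gol] Golub G.H.: "Some modified matrix eigenvalue problems", SIAM Review 15 (1973), 318–334.

[J-S] Jacod J. and Shiryaev A.N.: "Limit theorems for stochastic processes", 2nd ed., Springer (2003).

[K-K] Kallsen J. and Krühner P.: "On uniqueness of solutions to martingale problems: counterexamples and sufficient criteria", arXiv:1607.02998.

[Ku1] Kurtz D.: "Une caractérisation des martingales d'Azéma bidimensionnelles de type (II)", Séminaire de Probabilités XXXV (2001), 98–119.

[Ku2] Kurtz D.: "Représentation nucléaire des martingales d'Azéma", Séminaire de Probabilités XXXVI (2002), 457–476.

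[K-P] Kurtz D. and Phan A.: "Correction à un article d'Attal et Émery sur les martingales d'Azéma bidimensionnelles", Séminaire de Probabilités XXXV (2001), 120–122.

[Mey] Meyer P.-A.: "Construction de solutions d'équations de structure", Séminaire de Probabilités XXIII (1989), 142–145.

[O-S] Odesskii A. and Sokolov V.: "Algebraic structures connected with pairs of compatible associative algebras", arXiv:math/0512499.

[Ota] Ôta S.: "Some classes of $q$-deformed operators", J. Operator Theory 48 (2002), 151–186.

[Tav] Taviot G.: "Martingales et équations de structure : étude géométrique", Thesis, Strasbourg (1999).
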